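\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Wa}{\mathbb W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\He}{\mathsf H}
\newcommand{\pol}{\mathsf p}
\newcommand{\MD}{\mathbf D}
\newcommand{\ep}{\epsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Homogenization in total variation]{Sharp rate of homogenization in total variation for fully-coupled McKean--Vlasov SDEs}
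\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the slow-fast McKean--Vlasov system for which Bezemek and Spiliopoulos proved a weak error of order $\ep$ against smooth functionals of one time marginal. Under their assumptions and no others, we prove convergence in total variation, and in Hellinger distance, of all finite-dimensional distributions of the slow and fast components together. For times $0=t_0<\dots<t_n\le T$ the error is at most $C\ep(\sum_k(t_k-t_{k-1})^{-1})^{1/2}$, with $C$ independent of $n$. An example shows that this is the exact order. Neither joint ellipticity nor a bracket condition is imposed, and the slow equation may contain no noise.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the limit $\ep\to0$ in the system
\begin{equation}\label{eq:sys}
\begin{aligned}
dX^\ep_t&=[\ep^{-1}b+c]\,dt+\sigma\,dW_t,& X_0^\ep&=\eta,\\
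dY^\ep_t&=[\ep^{-2}f+\ep^{-1}g]\,dt+\ep^{-1}[\tau_1\,dW_t+\tau_2\,dB_t],& Y_0^\ep&=\zeta,
\end{aligned}
\end{equation}
on $\R^d\times\R^d$. All coefficients are evaluated at $(X^\ep_t,Y^\ep_t,\mu^\ep_t)$, where $\mu^\ep_t=\Law(X^\ep_t)$. The $m$-dimensional Brownian motions $W,B$ and the pair $(\eta,\zeta)$ are independent, $\eta$ is square integrable, and $\zeta$ has moments of all orders.

Write $\tau=(\tau_1,\tau_2)$, $\hat\sigma=(\sigma,0)$ and $a=\frac12\tau\tau^\top$. The generator of \eqref{eq:sys} is $\ep^{-2}\cL_0+\ep^{-1}\cL_1+\cL_2$, with
\[
\cL_0=f\cdot\nabla_y+a:\nabla_y^2,\qquad
\cL_1=b\cdot\nabla_x+g\cdot\nabla_y+\sum_{i,l}(\sigma\tau_1^\top)_{il}\partial_{x_i}\partial_{y_l},\qquad
\cL_2=c\cdot\nabla_x+\tfrac12\sigma\sigma^\top:\nabla_x^2 .
\]
Let $\pi(dy;x,\mu)$ be the invariant probability of $\cL_0$ at frozen $(x,\mu)$, and let a bar denote the average against it. Suppose $\bar b=0$, let $\Phi$ solve $\cL_0\Phi=-b$ with $\bar\Phi=0$, and put
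\[
\gamma=\cL_1\Phi+c,\qquad D=\operatorname{Sym}\big(b\otimes\Phi+\partial_y\Phi\,\tau_1\sigma^\top\big)+\tfrac12\sigma\sigma^\top .
\]
The homogenized equation is
\begin{equation}\label{eq:lim}
dX_t=\bar\gamma(X_t,\mu_t)\,dt+\sqrt2\,\bar D^{1/2}(X_t,\mu_t)\,d\bar W_t,\qquad \mu_t=\Law(X_t),\quad X_0=\eta .
\end{equation}

For coefficients that do not depend on the law, convergence to \eqref{eq:lim} is classical \cite{PV}, and weak rates are due to R\"ockner and Xie \cite{RX}. Bezemek and Spiliopoulos \cite[Theorem 3.1]{BS} proved
\begin{equation}\label{eq:BS}
\sup_{t\le T}|G(\mu^\ep_t)-G(\mu_t)|\le C\ep\|G\|
\end{equation}
for a norm $\|G\|$ involving three Lions derivatives and mixed derivatives of order four. Li, Wu and Xie \cite{LWX} obtained order $\ep$, again for smooth $G$, in a model that also involves the law of the fast motion. Hong, Li and Sun \cite{HLS} proved weak convergence on path space. Without law dependence, Xie and Zhang \cite{XZ} recently treated the joint law of both components, uniformly in time and for less regular coefficients. Their rate $\ep^\beta$ requires test functions of H\"older order greater than $\beta$ in the slow variable.

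The results in stronger distances that we know of rely on additional structure. Khasminskii and Yin \cite{KY} expand the transition densities of smooth nondegenerate systems on compact spaces, and \cite{SLD} gives total variation rates for a mean-field Smoluchowski--Kramers limit. For Markov chains with smooth innovation densities and no fast variable, total variation estimates on time grids appear in \cite{KMW,KKM}.

We show that under the assumptions of \cite{BS} the test function needs no regularity at all. It may also depend on the fast variable and on any number of times. Theorem \ref{thm:main} gives the sharp rate and contains \eqref{eq:BS}. The difficulty is that \eqref{eq:sys} need not be hypoelliptic. The matrix $\sigma$ may vanish, $b$ and $\sigma$ are only Lipschitz in $y$, and $\mu^\ep_t$ may have atoms. Moreover, the statement is false for fast motions on a torus (Remark \ref{rem:false}). The key observation is that on $\R^d$, where closed one-forms are exact, ellipticity of $\bar D$ already forces some smoothing at scale $\ep$.

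The proof combines this observation with the compactness method of Avellaneda and Lin \cite{AL}, an energy estimate, and a self-improving inequality in the manner of Bolthausen \cite{Bo}. From \cite{BS} we take the regularity of the correctors and the doubled Poisson equation. The estimate \eqref{eq:BS} itself is not used.

Section \ref{sec:ass} lists the assumptions, and Section \ref{sec:main} the results and examples. Section \ref{sec:erg} studies \eqref{eq:sys} at scale $\ep$, and Section \ref{sec:cauchy} at larger scales. The two are combined in Section \ref{sec:proof}, and Section \ref{sec:concl} concludes. The appendices concern the frozen problem and the Hellinger distance.

\section{Notation and Assumptions}\label{sec:ass}

Put $\jp y=(1+|y|^2)^{1/2}$. A \emph{weight} is a function $V(y)=\jp y^M$ with $M\ge2$. We write $\pol(y)$ for a constant multiple of a weight, which may change from line to line. For probability measures $\alpha,\beta$ let
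\[
\|\alpha-\beta\|_V=\int V\,d|\alpha-\beta|,\qquad \He_V(\alpha,\beta)^2=\int V\big(\sqrt{d\alpha}-\sqrt{d\beta}\big)^2 .
\]
With $1$ in place of $V$ these are denoted by $\|\alpha-\beta\|_{TV}$ and $\He(\alpha,\beta)^2$, and $\|\alpha-\beta\|_{TV}\le2\He(\alpha,\beta)$. The \emph{overlap} of $\alpha$ and $\beta$ is the mass of $\alpha\wedge\beta$, which equals $\inf_A[\alpha(A)+\beta(A^c)]$. Wasserstein distances are denoted by $\Wa_1,\Wa_2$ and the Lions derivative by $\partial_\mu$ \cite[Chapter 5]{CD}. A function with bounded Lions derivative is $\Wa_1$-Lipschitz.

A function of $(x,y,\mu,z_1,\dots,z_n)$ is \emph{admissible} if it is bounded by $\pol(y)$ and is Lipschitz in $(x,\mu,z)$ and H\"older in $y$, with constants at most $\pol(y)$ on the unit ball around $y$. Here $\mu$ carries the distance $\Wa_2$. The derivative of type $(n,l,\boldsymbol\beta)$ is $\partial_{z_1}^{\beta_1}\cdots\partial_{z_n}^{\beta_n}\partial_x^l\partial_\mu^n$. For $i=0,1$, let $\mathcal I_i$ consist of the types with
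\begin{itemize}
\item $n\le1$, $|\boldsymbol\beta|\le4$ and $l+|\boldsymbol\beta|\le4+i$; or
\item $n=2$, $|\boldsymbol\beta|\le2$ and $l+|\boldsymbol\beta|\le2+i$; or
\item $n=3$, $\boldsymbol\beta=(\beta_1,0,0)$, $l\le i$ and $l+\beta_1\le1$.
\end{itemize}
The following are the assumptions of \cite{BS}. They are in force throughout, and all bounds are uniform in $(x,\mu)$.
\begin{enumerate}[label=A\arabic*)]
\item $a$ is uniformly elliptic. The matrix $\tau$ and its first two $y$-derivatives are bounded and H\"older in $y$.
\item $f\cdot y\le-\kappa|y|^2+C$ for some $\kappa>0$, and $|f|\le C\jp y$. The first two $y$-derivatives of $f$ are bounded and H\"older in $y$.
\item $\bar b=0$.
\item All coefficients of \eqref{eq:sys} are Lipschitz in $(x,y,\mu)$, and $g$ is bounded.
\item $g,c,\sigma,\tau_1$ have admissible derivatives of all types in $\mathcal I_0$, and $f,b,a$ of all types in $\mathcal I_1$.
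\item $\bar D\ge\bar\lambda I$ for some $\bar\lambda>0$.
\end{enumerate}
Constants $C,\kappa>0$ may depend on $T$, the coefficients, the moments of $\zeta$ and the weight in use. They never depend on $\ep\in(0,1]$ or on the law of $\eta$.

Once the flow $(\mu^\ep_t)$ is inserted in the coefficients, \eqref{eq:sys} is a Markov process. We denote its generator by $\cA_t$ and its transition kernel by $P_{s,t}$. Likewise $\bar P_{s,t}$ is the kernel of
\[
\bar\cA_t=\bar\gamma(x,\mu^\ep_t)\cdot\nabla+\bar D(x,\mu^\ep_t):\nabla^2 .
\]
We write $\alpha\otimes\pi_t$ for $\alpha(dx)\pi(dy;x,\mu^\ep_t)$. By A1), A2) and A4), $\ep^2\cA_tV\le-\kappa V+C$ for every weight. By A4) and A5), $|b|+|c|+|\sigma|\le C\jp y$. Hence, for $s\le t$,
\begin{equation}\label{eq:lyap}
P_{s,t}V\le e^{-\kappa(t-s)/\ep^2}V+C,\qquad \Wa_2(\mu^\ep_s,\mu^\ep_t)\le C\big(\ep^{-1}(t-s)+\sqrt{t-s}\big).
\end{equation}

\section{Main Results and Examples}\label{sec:main}

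Given $0=t_0<t_1<\dots<t_n\le T$, let $\bar Y_1,\dots,\bar Y_n$ be conditionally independent given $X$, with laws $\pi(\cdot\,;X_{t_k},\mu_{t_k})$. Put
\[
\Lambda=\ep\Big(\sum_{k=1}^n\frac1{t_k-t_{k-1}}\Big)^{1/2}.
\]

\begin{theorem}\label{thm:main}
Assume A1)--A6) and let $T>0$. There is a constant $C$, independent of $\ep\in(0,1]$, of $n$, of the times $t_k$ and of the law of $\eta$, such that
\begin{equation}\label{eq:main}
\He\Big(\Law\big((X^\ep_{t_k},Y^\ep_{t_k})_{1\le k\le n}\big),\ \Law\big((X_{t_k},\bar Y_k)_{1\le k\le n}\big)\Big)\le C\Lambda .
\end{equation}
In particular these two laws are within $2C\Lambda$ in total variation. Moreover,
\begin{equation}\label{eq:W1}
\sup_{t\le T}\Wa_1(\mu^\ep_t,\mu_t)\le C\ep .
\end{equation}
\end{theorem}
\begin{proof}
See Section \ref{sec:proof}.
\end{proof}

\begin{corollary}
Assume A1)--A6).
\begin{enumerate}[label=(\roman*)]
\item For every bounded measurable $\varphi$ and $0<t\le T$,
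\[
\Big|\E\varphi(X^\ep_t,Y^\ep_t)-\E\int\varphi(X_t,y)\,\pi(dy;X_t,\mu_t)\Big|\le\frac{C\ep}{\sqrt t}\,\|\varphi\|_\infty .
\]
\item For $h>0$, the processes $X^\ep$ and $X$ can be coupled so that, with probability at least $1-C\ep/h$, they coincide at every multiple of $h$ in $(0,T]$.
\item The estimate \eqref{eq:BS} holds with $\|G\|$ replaced by $\sup|\partial_\mu G|$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (i) is the case $n=1$. For (ii) take $t_k=kh$, so that $\Lambda\le\ep\sqrt T/h$, and use a maximal coupling. Part (iii) follows from \eqref{eq:W1}.
\end{proof}

Thus no statistical test can distinguish $X^\ep$ from $X$ using samples at spacing $h\gg\ep$. This agrees with the subsampling range found for particular estimators by Pavliotis and Stuart \cite{PS}.

\begin{remark}\label{rem:false}
Assumption A6) cannot be dropped. Take $d=m=1$, $b=f=-y$, $\sigma=\tau_1=\sqrt2$, and let the other coefficients and the initial values vanish. Then $X^\ep_t=\ep Y^\ep_t$ has a density, while $X_t=0$.

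The fast state space also matters. Let $dX^\ep=-\ep^{-1}Q'(X^\ep/\ep)dt+dW$, with $Q$ smooth, $1$-periodic and not constant. The limit is a nondegenerate Brownian motion. However, $X^\ep_t/\ep$ modulo $1$ has limiting density proportional to $e^{-2Q}$, whereas $X_t/\ep$ modulo $1$ becomes uniform. So there is no convergence in total variation.
\end{remark}

\subsection{Examples}

\begin{example}
Take $m=d$, $b=y$, $f=-y$, $\tau_2=\sqrt2I$, $c=\sigma=\tau_1=0$ and $g=-\nabla V_1(x)-(\nabla V_2*\mu)(x)$, with $\nabla V_1,\nabla V_2\in C_b^\infty$. This is the small-mass limit of a mean-field Langevin equation. Here $\Phi=y$, $\bar\gamma=g$ and $\bar D=I$. Theorem \ref{thm:main} applies although the slow equation has no noise.
\end{example}

\begin{example}[Sharpness]\label{ex:sharp}
Take $d=m=1$, $\sigma=1+y$, $f=-y$, $\tau_1=\sqrt2$, and let the other coefficients vanish. Let $\eta=0$ and $\zeta\sim N(0,1)$, so that $X=\sqrt2\,\bar W$. Whenever all $t_k-t_{k-1}\ge\ep^2$,
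\[
\big\|\Law((X^\ep_{t_k})_k)-\Law((X_{t_k})_k)\big\|_{TV}\ge\kappa\min(1,\Lambda).
\]
So \eqref{eq:main} is sharp even for the slow component alone, and so is the threshold $h\gg\ep$.
\end{example}
\begin{proof}
Put $\lambda_k=\ep(t_k-t_{k-1})^{-1/2}\le1$. If $\Lambda>2$, discard the last times until $\Lambda\in[1,2]$. So we may assume $\Lambda\le2$. The process $Y^\ep$ is stationary, and It\^o's formula gives $\E[X^\ep_s(Y^\ep_s)^i]=\sqrt2\,\ep(1-e^{-is/\ep^2})$ for $i=1,2$. Therefore
\[
\E(X^\ep_t)^3=3\int_0^t\E[X^\ep_s(1+Y^\ep_s)^2]\,ds\ge\kappa\ep t\qquad(t\ge\ep^2).
\]
Let $\xi_k$ be the $k$-th increment divided by $\sqrt{t_k-t_{k-1}}$, and let $S=\Lambda^{-1}\sum_k\lambda_k\xi_k^3$. The mean of $S$ is at least $\kappa\Lambda$ for $X^\ep$ and is zero for $X$.

By the kernel estimate \eqref{eq:kernel} below and Lemma \ref{lem:H}(i), the conditional mean of $\xi_k^3$ given the past is at most $\lambda_k\pol(Y^\ep_{t_{k-1}})$ in modulus. The $\xi_k$ have bounded moments, so Burkholder's inequality gives $\E S^4\le C$ for both processes. Split $S$ according to whether $|S|\le N$, and apply Lemma \ref{lem:H}(i) and \eqref{eq:main} to the unbounded part. If $\delta$ is the total variation distance in question, we get $\kappa\Lambda\le N\delta+C\Lambda/N$. Take $N=2C/\kappa$.
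\end{proof}

\section{Ergodic-Type Theorems at Scale $\ep$}\label{sec:erg}

We prove two facts about \eqref{eq:sys} over times of order $\ep^2$. It forgets displacements of order $\ep$ in $x$, and it nearly preserves $p\otimes\pi_s$ when $p$ varies slowly.

Let $w=(W,B)$. We use the Malliavin derivative $\MD$ with respect to $w$ and the spaces $\mathbb D^{k,p}$. Solutions of SDEs with Lipschitz coefficients belong to every $\mathbb D^{1,p}$, with norms controlled by the Lipschitz and growth constants \cite[Theorem 2.2.1]{Nu}. The first lemma is a variant of the Jacobian arguments for convergence in variation in \cite{ABP}.

\begin{lemma}\label{lem:overlap}
Let $U\in\mathbb D^{1,4N}(\R^N)$, and suppose that $\MD U^1,\dots,\MD U^N$ are linearly independent with positive probability. For every $\Gamma$ there is $\delta>0$ with the following property. If $U',U''$ have $\mathbb D^{1,4N}$-norms at most $\Gamma$ and are within $\delta$ of $U$ in $L^2$, then their laws have overlap at least $\delta$.
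\end{lemma}
\begin{proof}
Choose deterministic directions $h_1,\dots,h_N$ such that $\Delta_U=\det(\MD_{h_l}U^i)$ is not a.s.\ zero. Choose a cylindrical functional $G$ of class $C_b^\infty$ with $\E[\Delta_UG]>0$. For $U'\in\mathbb D^{1,4N}$ let $C'_{il}$ be the cofactors of $(\MD_{h_l}U'^i)$. For $\varphi\in C^1$ with bounded gradient,
\begin{equation}\label{eq:piola}
\E[\partial_i\varphi(U')\Delta_{U'}G]=\E\Big[\varphi(U')\sum_lC'_{il}\big(G\,w(h_l)-\MD_{h_l}G\big)\Big].
\end{equation}
For smooth cylindrical $U'$ this is Gaussian integration by parts together with the Piola identity $\sum_l\MD_{h_l}C'_{il}=0$. It extends by density, since only first derivatives appear.

Let $\theta_{U'}(A)=\E[1_A(U')\Delta_{U'}G]$, and suppose that $U'$ has norm at most $\Gamma$. By \eqref{eq:piola}, $\theta_{U'}$ has a density whose $BV$-norm is bounded in terms of $\Gamma$. Also
\begin{equation}\label{eq:theta}
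|\theta_{U'}|(A)\le C_0\,\Prob(U'\in A)^{1/2}.
\end{equation}

Let $U_j\to U$ in $L^2$ with norms at most $\Gamma$. All minors of $(\MD_{h_l}U_j^i)$ converge weakly in $L^4$ to those for $U$. This follows by induction on their size from the analogue of \eqref{eq:piola} for that minor, with $\varphi$ linear and $G$ arbitrary. Hence $\theta_{U_j}\to\theta_U$ weakly. The compact embedding $BV\subset L^1_{\rm loc}$ and \eqref{eq:theta} upgrade this to convergence in $L^1$.

Thus, for small $\delta$, both $\theta_{U'}$ and $\theta_{U''}$ are within $\frac14\|\theta_U\|_{L^1}$ of $\theta_U\neq0$. By \eqref{eq:theta}, every Borel set $A$ then satisfies
\[
\Prob(U'\in A)^{1/2}+\Prob(U''\notin A)^{1/2}\ge\|\theta_U\|_{L^1}/(2C_0).
\]
Decrease $\delta$ if necessary.
\end{proof}

\begin{lemma}\label{lem:rank}
Consider the autonomous system
\begin{equation}\label{eq:frozen}
d\xi_t=b(Y_t)\,dt+\hat\sigma(Y_t)\,dw_t,\qquad dY_t=f(Y_t)\,dt+\tau(Y_t)\,dw_t,
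\end{equation}
with $b,\hat\sigma$ Lipschitz and $f,\tau$ as in A1)--A2). Suppose that $\sup_{n\in\mathbb N}\Var(e\cdot\xi_n)=\infty$ for every $e\ne0$ and every starting point. Then for every starting point there is $n\in\mathbb N$ such that $U_n=(\xi_n,Y_n)$ satisfies the hypothesis of Lemma \ref{lem:overlap}.
\end{lemma}
\begin{proof}
For $t>0$, $Y_t$ lies in every $\mathbb D^{2,p}$ and has a positive density. So the chain rule holds for Lipschitz functions of $Y_t$, with their a.e.\ defined gradients \cite[Section 1.2]{Nu}. Let $J_t$ be the Jacobian of the flow of $Y$, and let
\[
A_t=\int_0^t\nabla b(Y_u)J_u\,du+\sum_l\int_0^t\nabla\hat\sigma_l(Y_u)J_u\,dw^l_u,
\]
where $\hat\sigma_l$ are the columns of $\hat\sigma$. For $s\le t$,
\[
\MD_sY_t=J_tJ_s^{-1}\tau(Y_s),\qquad \MD_s\xi_t=\hat\sigma(Y_s)+(A_t-A_s)J_s^{-1}\tau(Y_s).
\]
These expressions are continuous in $s$, and the $\MD Y_t^i$ are linearly independent.

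Let $N_{u,t}$ be the random subspace of those $e\in\R^d$ for which some row vector $\lambda$ satisfies $e^\top\MD_s\xi_t=\lambda\MD_sY_t$ for all $s\in[u,t]$. Equivalently, $e^\top\hat\sigma(Y_s)=(e^\top A_s+\lambda')J_s^{-1}\tau(Y_s)$ on $[u,t]$ for some $\lambda'$. Hence $N_{0,t}\subset N_{0,u}\cap N_{u,t}$. We must show that $N_{0,n}=\{0\}$ with positive probability for some $n$.

First, no deterministic $e\ne0$ lies a.s.\ in all the $N_{0,n}$. Suppose one did. Taking $s=t=n$ identifies $\lambda$ as $\alpha(Y_n)$, where $\alpha=e^\top\hat\sigma\tau^\top(2a)^{-1}$ is locally Lipschitz with a gradient of linear growth. Thus
\[
\MD(e\cdot\xi_n)=\sum_i\alpha_i(Y_n)\,\MD Y_n^i .
\]
The right side is Malliavin differentiable, so $e\cdot\xi_n\in\mathbb D^{2,2}$. Second derivatives are symmetric, so $\sum_{i,l}\partial_l\alpha_i(Y_n)\,\MD Y^l_n\otimes\MD Y^i_n$ is symmetric. Therefore $\nabla\alpha$ is symmetric a.e. Since we are on $\R^d$, $\alpha=\nabla\psi$ for a function $\psi$ of quadratic growth. Then $e\cdot\xi_n-\psi(Y_n)$ has zero derivative and is deterministic. The moments of $Y_n$ are bounded in $n$, so $\Var(e\cdot\xi_n)$ is bounded, a contradiction.

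Now let $j$ be the least value that some $\dim N_{0,n}$ takes with positive probability, and suppose $j>0$. On that event choose a unit vector $e\in N_{0,n}$, measurable with respect to the past at time $n$. By the Markov property and the previous paragraph, with positive probability $e\notin N_{n,n'}$ for some $n'$. Then $\dim N_{0,n'}<j$, which is impossible.
\end{proof}

\begin{proposition}\label{prop:mix}
For all $L,\delta_*>0$ there are $K\in\mathbb N$ and $\ep_0>0$ such that
\[
\big\|P_{s,t}((x,y),\cdot)-P_{s,t}((x',y'),\cdot)\big\|_{TV}\le\delta_*
\]
whenever $\ep\le\ep_0$, $t-s\ge K\ep^2$, $|x-x'|\le L\ep$ and $|y|,|y'|\le L$.
\end{proposition}
\begin{proof}
The left side decreases in $t$. If the claim fails, it therefore fails with $t=s_j+j\ep_j^2$ for some $\ep_j\to0$, some initial laws, times $s_j$, and points $(x_j,y_j),(x_j',y_j')$.

\emph{Step 1: blow-up.} Pass to the time $(t-s_j)/\ep_j^2$ and the variable $z=(\xi,y)$, where $\xi=(x-x_j)/\ep_j$. Denote the resulting kernels by $P^j$. The rescaled coefficients are uniformly Lipschitz and bounded by $C\jp y$. By A4), \eqref{eq:lyap} and the Arzel\`a--Ascoli theorem, along a subsequence they converge locally uniformly to the coefficients of a system \eqref{eq:frozen}. Let $Q_t$ be its semigroup. Solutions with convergent starting points converge in $L^2$ at each time.

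The coefficients frozen at $(x_j,\mu^{\ep_j}_{s_j})$ have the same limit. For such a frozen system, $\xi_t+\Phi(Y_t)$ is a martingale with diffusion coefficient $\hat\sigma+\partial_y\Phi\,\tau$. By \eqref{eq:Dbar}, A6) and Lemma \ref{lem:pi}(i), it satisfies $\Var(e\cdot\xi_t)\ge\bar\lambda t-\pol(y)$ for $|e|=1$, uniformly in $j$. This passes to the limit, so Lemma \ref{lem:rank} applies to the limit system started at the origin.

Apply Lemma \ref{lem:overlap} after a translation in $\xi$. We obtain $n\in\mathbb N$ and $r,\delta>0$ such that, for every $z=(\xi,y)$ with $|y|<r$:
\begin{enumerate}[label=(\alph*)]
\item if $z_j,z_j'\to z$ and $k$ is fixed, then $P^j_{k,k+n}(z_j,\cdot)$ and $P^j_{k,k+n}(z'_j,\cdot)$ have overlap at least $\delta$ for large $j$;
\item if $v\in\R^d\times\{0\}$ and $|v|<r$, then $Q_n(z,\cdot)$ and $Q_n(z+v,\cdot)$ have overlap at least $\delta$.
\end{enumerate}
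Let $U_k=(\xi_k,Y_k)$ be the limit chain at integer times. By Lemma \ref{lem:pi}(i)--(ii), it visits $\{|y|<r\}$ infinitely often from any starting point.

\emph{Step 2: equicontinuity.} Choose measurable $F_j$ with values in $[0,1]$ such that $u^j_0$ differs by more than $\delta_*/2$ at the two chosen points, where $u^j_k=P^j_{k,j}F_j$. Define the upper semicontinuous functions
\[
\omega_k(z)=\lim_{\rho\downarrow0}\limsup_{j\to\infty}\operatorname*{osc}_{B(z,\rho)}u^j_k,\qquad\text{and put}\quad\bar\omega=\sup_{k,z}\omega_k(z).
\]
If measures $\alpha_j,\alpha'_j$ of a common mass have the same weak limit $\alpha$, then Skorokhod's representation and Fatou's lemma give $\limsup|(\alpha_j-\alpha'_j)(u^j_k)|\le\alpha(\omega_k)$.

Applied to the one-step kernels from $z_j,z'_j\to z$, this gives $\omega_k\le Q_1\omega_{k+1}$. If $|y|<r$, use the $n$-step kernels instead, and first remove a common part of mass $\delta$, as (a) allows. The remainders have a common weak limit along a subsequence, so $\omega_k(z)\le(1-\delta)\bar\omega$. Now stop the bounded submartingale $\omega_k(U_k)$, started at any time and point, when $|Y_k|<r$. This gives $\bar\omega\le(1-\delta)\bar\omega$, so $\bar\omega=0$.

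Consequently, along a subsequence, $u^j_k\to u_k$ locally uniformly for every $k$. The limits satisfy $u_k=Q_1u_{k+1}$, and $u_0$ is not constant.

\emph{Step 3: a Liouville property.} We argue as in the zero-two law \cite{De}. Fix $v$ as in (b). Since $Q_t$ commutes with translations in $\xi$, both $M_k=u_k(U_k)$ and $M'_k=u_k(U_k+v)$ are bounded martingales. On $\{|Y_k|<r\}$, integration against the common part in (b) gives
\[
\delta|M_k-M_k'|\le\E\big[|M_{k+n}-M_k|+|M'_{k+n}-M'_k|\ \big|\ U_k\big].
\]
The right side is square summable in $L^2$, so it tends to zero a.s. The martingale $M_k-M'_k$ therefore has limit zero, and $M_0=M_0'$. Starting at other times and points, we see that each $u_k$ depends on $y$ only. Then $u_0=Q_ku_k$ is constant by Lemma \ref{lem:pi}(i), a contradiction.
\end{proof}

\begin{proposition}\label{prop:inv}
Let $V$ be a weight and $t=s+K\ep^2$. For every probability density $p$ on $\R^d$,
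\[
\He_V\big((p\otimes\pi_s)P_{s,t},\ p\otimes\pi_t\big)\le C(K)\,\lambda,\qquad\text{where }\lambda=\ep\Big(1+\int\frac{|\nabla p|^2}p\Big)^{1/2}.
\]
\end{proposition}
\begin{proof}
Write $\partial=\ep\nabla_x$, and let $\varrho(x,y)$ be the density of $p\otimes\pi_s$. By Lemma \ref{lem:pi}(iii), for every weight $V'$,
\begin{equation}\label{eq:shift}
\He_{V'}\big(\varrho(\cdot-v,\cdot),\varrho\big)\le C\lambda|v|/\ep .
\end{equation}
Let $k$ be the probability density proportional to $e^{-\jp{v/\ep}}$, so that $|\partial k|+|\partial^2k|\le Ck$. Let $q=k*\varrho$, the convolution being in $x$. By convexity, $\He_V(q,\varrho)\le C\lambda$. Also $\He_V(\varrho,p\otimes\pi_t)\le C\ep$, by \eqref{eq:lyap} and Lemma \ref{lem:pi}(iii). In view of Lemma \ref{lem:H}(iv), it suffices to prove $\He_V(qP_{s,t},q)\le C\lambda$.

\emph{Step 1: the defect of $q$.} Call a function $G$ \emph{small} if $\int V'|G|^2/q\le C\lambda^2$ for every weight $V'$. By the Cauchy--Schwarz inequality, $\ep q$ and $\ep\tilde q$ are small, where $\tilde q=(\jp{\cdot/\ep}k)*\varrho$. For $i=1,2$ we have $\int\partial^ik=0$, and therefore
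\[
|\partial^iq(x,y)|^2\le Cq(x,y)\iint k(v)k(v')\Big(\sqrt{\varrho(x-v,y)}-\sqrt{\varrho(x-v',y)}\Big)^2dv\,dv' .
\]
So $\partial q$ and $\partial^2q$ are small by \eqref{eq:shift}.

For $u\in[0,K]$ put $\cG=\ep^2\cA_{s+\ep^2u}$. Let $f',a',\varrho'$ denote values at $(x',y,\mu^\ep_s)$. The invariance of $\pi(\cdot\,;x',\mu^\ep_s)$ and integration by parts give $\int(\cG\psi)q=\int\nabla_y\psi\cdot G+\int\psi H_0$ for $\psi\in C_b^2$, where
\begin{align*}
G&=\int k(x-x')\big\{(f-f')\varrho'-\operatorname{div}_y[(a-a')\varrho']\big\}\,dx'+\ep gq-\partial\cdot(\sigma\tau_1^\top q),\\
H_0&=\tfrac12\partial^2:(\sigma\sigma^\top q)-\partial\cdot((b+\ep c)q).
\end{align*}
By \eqref{eq:lyap} and Lemma \ref{lem:pi}(ii) and (iv), the integral in $G$ and its $\partial$-derivative are bounded by $\ep\pol(y)\tilde q$. Together with A5), this shows that $G$, $\partial G$ and $H_0$ are small.

The energy estimate will control only $\nabla^\tau\psi=\hat\sigma^\top\partial\psi+\tau^\top\nabla_y\psi$. One more integration by parts in $x$ gives
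\begin{equation}\label{eq:defect}
\int(\cG\psi)q=\int\nabla^\tau\psi\cdot G_1+\int\psi H,
\end{equation}
with the small functions $G_1=\tau^\top(2a)^{-1}G$ and $H=H_0+\partial\cdot(\sigma\tau_1^\top(2a)^{-1}G)$.

\emph{Step 2: the energy estimate.} Let $F\in C_c^\infty$ with $|F|\le V$. Put $\varphi_u=P_{s+\ep^2u,t}F$ and $\psi=\varphi/V$, so that $|\psi|\le C$. Suppose first that $\varphi$ is a classical solution of $(\partial_u+\cG)\varphi=0$ with two bounded spatial derivatives. Then
\[
(\partial_u+\cG)(V\psi^2)=V|\nabla^\tau\psi|^2-\psi^2\cG V .
\]
Put $E(u)=\int V\psi_u^2q$ and $I(u)=\int V|\nabla^\tau\psi_u|^2q$. Since $|\nabla^\tau V|\le CV$, \eqref{eq:defect} gives
\[
\Big|\int\cG(V\psi)\,q\Big|+\Big|\int\cG(V\psi^2)\,q\Big|\le C\lambda\big(\sqrt E+\sqrt I\big).
\]
As $\cG V\le CV$, it follows that $E'\ge\frac12I-CE-C\lambda^2$. Gronwall's lemma yields $\sup E+\int_0^KI\le C(E(K)+\lambda^2)$. Hence
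\begin{equation}\label{eq:dual}
|(qP_{s,t}-q)(F)|=\Big|\int_0^K\!\!\int(\cG\varphi_u)\,q\,du\Big|\le C\lambda\big(q(F^2/V)^{1/2}+\lambda\big).
\end{equation}

In general, keep $\ep$ and $q$ fixed and mollify the coefficients of \eqref{eq:sys} in $(x,y)$. The corresponding solutions $\varphi^n$ are classical and converge to $\varphi$. They and their gradients are bounded uniformly in $n$, by A4). The mollified coefficients converge uniformly, and their gradients converge boundedly a.e. So one integration by parts gives $|\int(\cG^n\chi-\cG\chi)q|\le o(1)\|\nabla\chi\|_\infty$. Also $\nabla^\tau\chi$ changes by $o(1)\|\nabla\chi\|_\infty$, and $\cG^nV\le CV$ still holds. The computation above is thus valid for $\varphi^n$ up to errors $o(1)$, which proves \eqref{eq:dual}.

By approximation, \eqref{eq:dual} holds for all measurable $F$ with $|F|\le V$. Lemma \ref{lem:H}(iii) then shows that $\mathsf h=\He_V(qP_{s,t},q)$ satisfies $\mathsf h^2\le C\lambda(\mathsf h+\lambda)$. Hence $\mathsf h\le C\lambda$.
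\end{proof}

\section{On the Cauchy Problem for the Averaged Generator}\label{sec:cauchy}

By Proposition \ref{prop:reg} and A6), $\bar\cA_t$ is uniformly elliptic, and its coefficients have four bounded Lipschitz derivatives in $x$. We use two standard consequences. Let $0<t-s\le T+1$, let $\phi$ have polynomial growth, and let $p$ be the density of $\bar P_{s,t}(x,\cdot)$. Then
\begin{align}
|\nabla^i\bar P_{s,t}\phi|^2&\le C(t-s)^{-i}\,\bar P_{s,t}(\phi^2),&&1\le i\le4,\label{eq:back}\\
\int|\nabla^lp|^2/p&\le C(t-s)^{-l},&&l=1,2.\label{eq:forw}
\end{align}
The first follows by induction on $i$, by differentiating the Bismut--Elworthy--Li formula \cite{EL} on the first half of $[s,t]$. For the second, Malliavin integration by parts represents $\nabla^lp/p$ as the conditional expectation of a random variable with $L^2$-norm $O((t-s)^{-l/2})$; see \cite{KS} and \cite[Chapter 2]{Nu}. The constants involve no regularity in time.

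Let $\Xi^\gamma,\Xi^D,\chi$ be the correctors of Proposition \ref{prop:reg}. At time $s$ all functions are evaluated at $\mu^\ep_s$. Define
\begin{gather*}
\Theta(s,x,y)=\E\,\chi(X^\ep_s,x,Y^\ep_s,y,\mu^\ep_s),\qquad\Psi=\Phi+\ep(\Xi^\gamma+\Theta),\\
\mathcal C\phi=\ep\Psi\cdot\nabla\phi+\ep^2\Xi^D:\nabla^2\phi .
\end{gather*}

\begin{lemma}\label{lem:corr}
If $\phi_s(x)$ is $C^4$ in $x$ and $(\partial_s+\bar\cA_s)\phi=0$, then
\[
(\partial_s+\cA_s)(\phi+\mathcal C\phi)=\ep\sum_{i=1}^3R_i:\nabla^i\phi+\ep^2R_4:\nabla^4\phi,
\]
where the $R_i(s,x,y)$ do not depend on $\phi$. Uniformly in $s$ and $\ep$, the functions $\Psi,\Xi^D,R_i$ are bounded by $\pol(y)$. Moreover $|\bar\Psi|\le C\ep$, the averages $\bar R_2,\bar R_4$ are bounded in $C^1_b$, and $\bar R_3$ is bounded in $C_b^2$.
\end{lemma}
\begin{proof}
For $F=\Phi,\Xi^\gamma,\Xi^D$, the chain rule for flows of measures \cite[Proposition 5.102]{CD} and \eqref{eq:lyap} give
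\[
\ep\,\partial_sF=\E\big[\partial_\mu F(x,y,\mu^\ep_s)[X^\ep_s]\,b(X^\ep_s,Y^\ep_s,\mu^\ep_s)\big]+O(\ep\pol(y)).
\]
In the same way $\ep^2\partial_s\Theta=\E[\cL_0'\chi]+O(\ep\pol(y))$. By \eqref{eq:chi}, therefore, $\ep\partial_s\Phi+\cL_0\Theta+\ep^2\partial_s\Theta=\ep r$ with $|r|\le\pol(y)$.

The terms of order $\ep^{-1}$ in the assertion cancel because $\cL_0\Phi=-b$. Those of order one cancel by the equations for $\Xi^\gamma,\Xi^D$ and the identity $\cL_1(\Phi\cdot\nabla\phi)+\cL_2\phi=\gamma\cdot\nabla\phi+D:\nabla^2\phi$. What remains is $\ep$ times
\begin{multline*}
(r+\ep\partial_s\Xi^\gamma)\cdot\nabla\phi+\ep\partial_s\Xi^D:\nabla^2\phi+\cL_1\big((\Xi^\gamma+\Theta)\cdot\nabla\phi+\Xi^D:\nabla^2\phi\big)\\
+\cL_2\big(\Psi\cdot\nabla\phi+\ep\Xi^D:\nabla^2\phi\big)-\Psi\cdot\nabla\bar\cA_s\phi-\ep\Xi^D:\nabla^2\bar\cA_s\phi .
\end{multline*}
This defines the $R_i$. The first term enters only $R_1$. The factor $\ep\partial_s\Xi^D$ enters only $R_2$ and has one admissible $x$-derivative. Every other factor has two. The claims follow from Proposition \ref{prop:reg} and $\bar\Phi=0$.
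\end{proof}

From now on fix a weight $V$ with $|\Psi|^2+|\Xi^D|^2+\sum_i|R_i|^2\le CV$. Start the Markov process at a point $(x_0,y_0)$ at an arbitrary time. All estimates above are uniform in that time, so we label it $0$. Put
\[
\rho_s=P_{0,s}((x_0,y_0),\cdot),\qquad p_s=\bar P_{0,s}(x_0,\cdot),\qquad e_s=\He_V(\rho_s,p_s\otimes\pi_s),\qquad v_0=V(y_0)^{1/2}.
\]
By \eqref{eq:lyap}, $\rho_s(V)\le Cv_0^2$ and $e_s\le Cv_0$.

\begin{proposition}\label{prop:low}
Let $\ep^2\le t\le T$, $1\le L\le1/\ep$, $t'=t+L^2\ep^2$ and $\phi_s=\bar P_{s,t'}\phi$, with $\phi$ Lipschitz. Suppose that
\[
\rho_s(|\nabla^i\phi_s|^2)+p_s(|\nabla^i\phi_s|^2)\le N^2(t'-s)^{-i}\qquad(0\le s\le t,\ 1\le i\le4).
\]
Then, with $C$ independent of $L$,
\[
\sup_{u\le t}|\rho_u(\phi_u)-\phi_0(x_0)|\le CN\Big(\frac{v_0\ep}{\sqrt t}+\frac1L\sup_{t/2\le s\le t}e_s\Big).
\]
\end{proposition}
\begin{proof}
By It\^o's formula and Lemma \ref{lem:corr},
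\[
\rho_u(\phi_u)-\phi_0(x_0)=\rho_0(\mathcal C\phi_0)-\rho_u(\mathcal C\phi_u)+\ep\int_0^u\rho_s\Big(\sum_{i\le3}R_i:\nabla^i\phi_s+\ep R_4:\nabla^4\phi_s\Big)ds .
\]
Let $R$ be any of the coefficients $\Psi,\Xi^D,R_i$. For $s\le t/2$ we have $|\rho_s(R:\nabla^i\phi_s)|\le Cv_0Nt^{-i/2}$. These times, boundary terms included, contribute at most $Cv_0N\ep/\sqrt t$.

For $s>t/2$ we compare $\rho_s$ with $p_s\otimes\pi_s$. By Lemma \ref{lem:H}(i),
\[
|(\rho_s-p_s\otimes\pi_s)(R:\nabla^i\phi_s)|\le Ce_sN(t'-s)^{-i/2}.
\]
Since $t'-t=L^2\ep^2$, these differences contribute at most $CNL^{-1}\sup_{[t/2,t]}e_s$.

It remains to bound the terms taken under $p_s\otimes\pi_s$. If $\bar R$ is bounded in $C^l_b$, then $l$ integrations by parts and \eqref{eq:forw} give
\[
|p_s(\bar R:\nabla^i\phi_s)|\le CNs^{-l/2}(t'-s)^{-(i-l)/2}.
\]
Use $l=0,1,2,1$ for $i=1,2,3,4$. The integral over $[t/2,t]$ is then at most
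\[
CN\ep\int_{t/2}^t\big[t^{-1}(t'-s)^{-1/2}+\ep t^{-1/2}(t'-s)^{-3/2}\big]ds\le CN\ep/\sqrt t .
\]
The boundary term is at most $CN\ep$, because $|\bar\Psi|\le C\ep$ and $\Xi^D$ is centered.
\end{proof}

Let $\rho^x_s$ be the first marginal of $\rho_s$, and put $\Pi_s=\rho_s^x\bar P_{s,t'}$. Then $\Pi_s(\phi)=\rho_s(\phi_s)$ and $\Pi_0=p_{t'}$. By \eqref{eq:back} we may take $N=C\sup_{s\le t}\Pi_s(\phi^2)^{1/2}$. Lemma \ref{lem:H}(v) now gives
\begin{equation}\label{eq:low}
\He(\rho^x_t\bar P_{t,t'},\,p_{t'})\le C\Big(\frac{v_0\ep}{\sqrt t}+\frac1L\sup_{t/2\le s\le t}e_s\Big).
\end{equation}
The same lemma, the forward equation and \eqref{eq:forw} give
\begin{equation}\label{eq:time}
\He(p_{t'},p_t)\le C(t'-t)/t .
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}
\emph{Step 1: smoothing is almost forgotten.} Fix $L\ge1$ and $\delta\in(0,1)$. Put
\[
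s'=s+L^2\ep^2,\qquad\cS((x,y),\cdot)=\bar P_{s,s'}(x,\cdot)\otimes\pi_s,\qquad P=P_{s,s+K\ep^2}.
\]
We claim that there are $K\in\mathbb N$ and $\ep_0\le1/L$, depending on $L$ and $\delta$, such that
\begin{equation}\label{eq:forget}
\|P(z,\cdot)-\cS P(z,\cdot)\|_V\le\delta V(y)\qquad\text{for all }z=(x,y),\ \ep\le\ep_0 .
\end{equation}
By \eqref{eq:lyap} the left side is at most $e^{-\kappa K}V(y)+C$. For large $K$ this settles the case $V(y)\ge2C/\delta$. For the other $y$, the Cauchy--Schwarz inequality bounds it by $CV(y)\|P(z,\cdot)-\cS P(z,\cdot)\|_{TV}^{1/2}$. Under $\cS(z,dx'dy')$, the pair $((x'-x)/\ep,y')$ has second moment at most $CL^2$. So Proposition \ref{prop:mix} makes this total variation norm as small as we wish.

\emph{Step 2: contraction.} Write $\bar\rho_s=p_s\otimes\pi_s$, $M=\rho_s+\bar\rho_s$ and $\theta=d(\rho_s-\bar\rho_s)/dM$. Let $\mathcal T$ be the total variation kernel of $P-\cS P$. Let $\alpha,\bar\alpha,\beta,\bar\beta,\omega$ be the densities, with respect to a common measure, of
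\[
\rho_sP,\qquad\bar\rho_sP,\qquad\rho_s\cS P,\qquad\bar\rho_s\cS P,\qquad(\theta^2M)\mathcal T .
\]
By \eqref{eq:forget} and Lemma \ref{lem:H}(iii), $\int V\omega\le2\delta e_s^2$. Since $\mathcal T\le P+\cS P$, the Cauchy--Schwarz inequality gives
\[
|\alpha-\bar\alpha|\le|\beta-\bar\beta|+\big((\alpha+\bar\alpha+\beta+\bar\beta)\,\omega\big)^{1/2}.
\]
Put $A=\alpha^{1/2}+\bar\alpha^{1/2}$ and $E=|\beta^{1/2}-\bar\beta^{1/2}|+|\bar\beta^{1/2}-\bar\alpha^{1/2}|+\omega^{1/2}$. Both $\beta^{1/2}$ and $\bar\beta^{1/2}$ are at most $A+E$, so $|\alpha-\bar\alpha|\le5AE+4E^2$. Considering the cases $A\le E$ and $A>E$, we get $|\alpha^{1/2}-\bar\alpha^{1/2}|\le9E$.

Now integrate and apply Lemma \ref{lem:H}(iv), noting that $PV\le CV$ uniformly in $K$:
\[
\He_V(\rho_sP,\bar\rho_sP)\le C\big[\He(\rho^x_s\bar P_{s,s'},p_{s'})+\He(p_{s'},p_s)+\sqrt\delta\,e_s\big].
\]
Let $2K\ep^2\le t\le T$ and $s=t-K\ep^2$. Combine the last bound with \eqref{eq:low}, \eqref{eq:time}, Proposition \ref{prop:inv} and \eqref{eq:forw}. This yields
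\[
e_t\le C_1\big(L^{-1}+\sqrt\delta\big)\sup_{t/4\le u\le t}e_u+C(L,K)\frac{v_0\ep}{\sqrt t},
\]
where $C_1$ does not depend on $L,\delta,K$.

Choose $L$ and $\delta$ with $C_1(L^{-1}+\sqrt\delta)\le\frac14$, and then $K$ and $\ep_0$. If $t<2K\ep^2$ or $\ep>\ep_0$, the bound $e_t\le Cv_0$ gives $\sqrt t\,e_t\le Cv_0\ep$. So the finite number $\mathcal E=\sup_{0<t\le T}\sqrt t\,e_t$ satisfies $\mathcal E\le\frac12\mathcal E+Cv_0\ep$. Restoring the starting time, we have proved
\begin{equation}\label{eq:kernel}
\He_V\big(P_{s,t}((x,y),\cdot),\ \bar P_{s,t}(x,\cdot)\otimes\pi_t\big)\le\frac{C\ep\,V(y)^{1/2}}{\sqrt{t-s}},\qquad0\le s<t\le T .
\end{equation}

\emph{Step 3: the flow of laws.} Let $\phi$ be $1$-Lipschitz, $t\ge\ep^2$ and $L=1$. Applying \eqref{eq:back} to $\phi-\phi(x)$ gives $|\nabla^i\phi_s|^2\le C(t'-s)^{1-i}$. So Proposition \ref{prop:low} applies with $N=C\sqrt t$. Since $|\phi_t-\phi|\le C\ep$, it gives, together with \eqref{eq:kernel},
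\[
|P_{0,t}\phi(x,y)-\bar P_{0,t}\phi(x)|\le C\ep V(y)^{1/2}.
\]
For $t<\ep^2$ this holds because both processes move by $O(\ep\jp y)$ in $L^1$.

Let $Z$ solve \eqref{eq:lim} with $\mu^\ep_t$ in place of $\mu_t$, with the same noise and initial value as $X$. We have shown that $\Wa_1(\mu^\ep_t,\Law(Z_t))\le C\ep$. Hence $\Wa_1(\mu^\ep_t,\mu_t)\le C\ep+\|Z_t-X_t\|_{L^2}$. The coefficients of \eqref{eq:lim} are Lipschitz in $x$ and $\Wa_1$-Lipschitz in $\mu$, so
\[
\E|Z_t-X_t|^2\le C\int_0^t\big(\ep^2+\E|Z_u-X_u|^2\big)\,du .
\]
Gronwall's lemma proves \eqref{eq:W1}.

\emph{Step 4: conclusion.} Let $\bar\cA^0_t$ and $\bar P^0_{s,t}$ be the generator and kernel obtained with $\mu_t$ in place of $\mu^\ep_t$. By \eqref{eq:W1} and Proposition \ref{prop:reg}, the coefficients of $\bar\cA_u-\bar\cA_u^0$ are $O(\ep)$ in $C^1_b$. For $s\le u\le t$ put $\Pi_u=\bar P_{s,u}\bar P^0_{u,t}(x,\cdot)$. One integration by parts, \eqref{eq:forw}, and \eqref{eq:back} for $\bar P^0$ give
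\[
\Big|\frac d{du}\Pi_u(\phi)\Big|\le C\ep\,(u-s)^{-1/2}(t-u)^{-1/2}\,\Pi_u(\phi^2)^{1/2}.
\]
By Lemma \ref{lem:H}(v), $\He(\bar P_{s,t}(x,\cdot),\bar P^0_{s,t}(x,\cdot))\le C\ep$. By Lemma \ref{lem:pi}(iii), $\He(\pi(\cdot\,;x',\mu^\ep_t),\pi(\cdot\,;x',\mu_t))\le C\ep$ for all $x'$. Thus \eqref{eq:kernel} yields
\[
\He\big(P_{s,t}((x,y),dx'dy'),\ \bar P^0_{s,t}(x,dx')\,\pi(dy';x',\mu_t)\big)^2\le\frac{C\ep^2V(y)}{t-s}.
\]
For $(s,t)=(t_{k-1},t_k)$ these are the transition kernels of the two Markov chains in \eqref{eq:main}, both started from $(\eta,\zeta)$. Since $\E V(\zeta)$ and $\E V(\bar Y_k)$ are bounded, Lemma \ref{lem:H}(vi) proves \eqref{eq:main}.
\end{proof}

\section{Conclusions and Future Work}\label{sec:concl}

The assumptions that give the weak rate \eqref{eq:BS} also give the sharp total variation rate for all finite-dimensional distributions of both components. We have not weakened the smoothness assumption A5), and our constant is not explicit, since Proposition \ref{prop:mix} rests on compactness. It would be interesting to obtain bounds that are uniform in time, as in \cite{XZ}, and to allow dependence on the law of the fast motion, as in \cite{LWX}.

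\appendix
\section{Regularity of the Poisson Equations and of the Invariant Measure}

The next statement is contained in \cite[Proposition A.8, Lemma A.6 and Remark 1.1]{BS}, in the numbering of the arXiv version. Here $\cL_0'$ is the operator $\cL_0$ in the variable $y'$, frozen at $(x',\mu)$.

\begin{proposition}\label{prop:reg}
The equations $\cL_0\Phi=-b$, $\cL_0\Xi^\gamma=\bar\gamma-\gamma$, $\cL_0\Xi^D=\bar D-D$ and
\begin{equation}\label{eq:chi}
(\cL_0'+\cL_0)\chi(x',x,y',y,\mu)=-\partial_\mu\Phi(x,y,\mu)[x']\,b(x',y',\mu)
\end{equation}
have classical solutions, centered with respect to $\pi$, or to the product of the two invariant measures in the case of $\chi$. These solutions, and their derivatives of order at most two in the fast variables, have admissible derivatives of the types with $n=0$, $l\le4$ and with $n=1$, $l+\beta_1\le2$.

The functions $\bar\gamma,\bar D,\bar D^{1/2}$ have bounded Lipschitz derivatives of all types in $\mathcal I_0$. If $F$ has admissible $x$-derivatives up to order $l\le2$, then $\bar F$ is bounded in $C^l_b$ in terms of their constants. Finally,
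\begin{equation}\label{eq:Dbar}
2\bar D=\int(\hat\sigma+\partial_y\Phi\,\tau)(\hat\sigma+\partial_y\Phi\,\tau)^\top\,d\pi .
\end{equation}
\end{proposition}

\begin{lemma}\label{lem:pi}
Let $V$ be a weight and let $T_t$ be the semigroup of $\cL_0$. The following hold uniformly in the frozen parameters, and (i)--(ii) use only A1)--A2).
\begin{enumerate}[label=(\roman*)]
\item $\|T_t(y,\cdot)-\pi\|_V\le Ce^{-\kappa t}V(y)$.
\item $\pi$ has a positive $C^2$ density, and $|\nabla_y\log\pi|\le C\jp y$.
\item $\He_V(\pi(\cdot\,;x,\mu),\pi(\cdot\,;x',\mu'))\le C(|x-x'|+\Wa_1(\mu,\mu'))$.
\item $|\nabla_ya(x,y,\mu)-\nabla_ya(x',y,\mu')|\le\pol(y)(|x-x'|+\Wa_2(\mu,\mu'))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) This is Harris' theorem \cite{HM}. Indeed $\cL_0V\le-\kappa V+C$, and by ellipticity the density of $T_1$ is bounded below on compact sets, uniformly in the parameters.

(ii) By elliptic regularity, $\pi$ is a classical solution of
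\[
a:\nabla^2\pi+(2\operatorname{div}a-f)\cdot\nabla\pi+(\nabla^2:a-\operatorname{div}f)\pi=0 .
\]
Rescale $B_y=B(y,1/\jp y)$ to the unit ball. The coefficients are then uniformly bounded and H\"older. Harnack's inequality and the Schauder estimates \cite{GT} give the claim.

(iii) Denote the two densities by $\pi,\tilde\pi$ and their generators by $\cL_0,\tilde\cL_0$. Put $\mathsf h=\He_V(\pi,\tilde\pi)$ and $\delta=|x-x'|+\Wa_1(\mu,\mu')$. Let $F=V(\tilde\pi-\pi)/(\tilde\pi+\pi)$. By (ii), $|\nabla F|\le\pol(y)$. By (i) and the Schauder estimates, $v=\int_0^\infty(T_tF-\pi(F))\,dt$ solves $\cL_0v=\pi(F)-F$, and $\Gamma=|\nabla v|+|\nabla^2v|$ is at most $\pol(y)$. Lemma \ref{lem:H}(iii) and (i) give
\[
\mathsf h^2\le(\tilde\pi-\pi)(F)=\tilde\pi\big((\tilde\cL_0-\cL_0)v\big)\le\delta\,\tilde\pi(\pol\Gamma)\le\delta\,\pi(\pol\Gamma)+C\delta\mathsf h .
\]
It remains to show that $\pi(\pol\Gamma)\le C\mathsf h$. By part (i) of the present lemma and the Cauchy--Schwarz inequality,
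\[
|T_tF-\pi(F)|^2\le Ce^{-\kappa t}V\,\big(T_t(F^2/V)+\pi(F^2/V)\big).
\]
Divide by $V$ and integrate against $\pi$. This gives $\pi((v^2+|\cL_0v|^2)/V)\le C\pi(F^2/V)\le C\mathsf h^2$. The interior $W^{2,2}$ estimate \cite{GT} reads
\[
\int_{\frac12B_y}\Gamma^2\le C\jp y^4\int_{B_y}(v^2+|\cL_0v|^2).
\]
By (ii), $\pi$ varies by a bounded factor on $B_y$. Summing over a cover of bounded multiplicity gives $\pi(\Gamma^2\jp y^{-4}/V)\le C\mathsf h^2$. Since $\pi$ has all moments, $\pi(\pol\Gamma)\le C\mathsf h$.

(iv) Let $A(t,y)=a(x+tv,y,\Law(\xi+t\xi'))$ for $t\in\R$, where $\xi,\xi'\in L^2$ and $|v|+\|\xi'\|_{L^2}=1$. Let $\delta_h^2$ be the second difference in $y$ with step $|h|\le1$. By A1), $|\delta_h^2A|\le C|h|^2$. By A5), $|\partial_t^2\delta_h^2A|\le\pol(y)|h|^\theta$ for some $\theta\in(0,1]$. Landau's inequality in $t$ gives $|\delta^2_h\partial_tA|\le\pol(y)|h|^{1+\theta/2}$. Also $|\partial_tA|\le\pol(y)$. The characterization of $C^{1,\theta/2}$ by second differences now gives $|\nabla_y\partial_tA|\le\pol(y)$. Integrate in $t$ along an optimal coupling.
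\end{proof}

\section{On the Hellinger Distance}

The following facts are standard in the unweighted case. For estimates of type (vi) see also \cite[Chapter V]{JS}.

\begin{lemma}\label{lem:H}
Let $\alpha,\beta$ be probability measures, let $V\ge1$ be integrable for both, and put $\mathsf h=\He_V(\alpha,\beta)$.
\begin{enumerate}[label=(\roman*)]
\item $|(\alpha-\beta)(F)|^2\le2\mathsf h^2\,(\alpha+\beta)(F^2/V)$.
\item If $|F|\le V$, then $\alpha(F^2/V)^{1/2}\le\beta(F^2/V)^{1/2}+\mathsf h$.
\item The function $F=V\,d(\alpha-\beta)/d(\alpha+\beta)$ satisfies $|F|\le V$ and
\[
\mathsf h^2\le(\alpha-\beta)(F)=(\alpha+\beta)(F^2/V)\le2\mathsf h^2 .
\]
\item For a Markov kernel $P$, $\He_V(\alpha P,\beta P)\le\He_{PV}(\alpha,\beta)$.
\item Let $(\Pi_u)$ be a family of probability measures on $\R^d$ containing $\Pi_0$. Suppose that $|(\Pi_u-\Pi_0)(\phi)|\le A\sup_s\Pi_s(\phi^2)^{1/2}$ for all $u$ and all $\phi\in C_c^\infty$. Then $\sup_u\He(\Pi_u,\Pi_0)\le3A$.
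\item Let $\mathbf P,\mathbf Q$ be the laws of two Markov chains $(Z_k)_{k\le n}$ with the same initial law and kernels $P_k,Q_k$. Put $h_k=\He(P_k(Z_{k-1},\cdot),Q_k(Z_{k-1},\cdot))^2$. Then $\He(\mathbf P,\mathbf Q)^2\le C\sum_k\E_{\mathbf Q}h_k$, with an absolute constant $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is the Cauchy--Schwarz inequality, and (ii) is the triangle inequality in $L^2$. Part (iii) follows from $r+s\le(\sqrt r+\sqrt s)^2\le2(r+s)$. Part (iv) is Jensen's inequality for the convex homogeneous function $(\sqrt r-\sqrt s)^2$.

For (v), let $\mathsf h_*$ be the supremum. By (ii), $|(\Pi_u-\Pi_0)(\phi)|\le A(\Pi_0(\phi^2)^{1/2}+\mathsf h_*)$ when $|\phi|\le1$. This extends to measurable $\phi$, and (iii) gives $\mathsf h_*^2\le(\sqrt2+1)A\mathsf h_*$.

For (vi), let $1+r_k$ be the square root of the density of the absolutely continuous part of $P_k$ with respect to $Q_k$, evaluated along the chain. Under $\mathbf Q$ and given the past, $r_k$ has mean $-h_k/2$ and second moment at most $h_k$. With $\ell_k=\prod_{i\le k}(1+r_i)$ we have $\He(\mathbf P,\mathbf Q)^2=2(1-\E_{\mathbf Q}\ell_n)$.

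Choose $\vartheta\in C^2[0,\infty)$ such that $\vartheta(z)\le z$, with equality on $[0,1]$, and $\vartheta$ is constant on $[2,\infty)$. Then
\[
\vartheta(z(1+r))\ge\vartheta(z)+z\vartheta'(z)r-Cr^2\qquad(z\ge0,\ r\ge-1).
\]
This follows from Taylor's formula if $|r|\le\frac12$, and from the boundedness of $\vartheta$ and $z\vartheta'$ otherwise. Therefore $\E_{\mathbf Q}\ell_n\ge\E_{\mathbf Q}\vartheta(\ell_n)\ge1-C\sum_k\E_{\mathbf Q}h_k$.
\end{proof}

\end{document}
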